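\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent {\LARGE\bf
Ultra-singular reduction modules\\ and relatively undistorted waves\par}

{\vspace{5mm}\par\noindent\small
Relatively undistorted waves with real phases are studied as ultra-singular reduction modules of the wave equation.
Friedlander's theorem on Dupin cyclides is extended to an arbitrary number~$n$ of space variables.
It is proved that a front and an amplitude define such a wave if and only if
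the front is a Dupin hypersurface and the suitably weighted amplitude
is annihilated by the conformal Laplacian of every curvature leaf.
These equations are integrated for all Dupin hypersurfaces with principal coordinates.
This gives the complete local classification for $n=4$,
where Cartan's isoparametric hypersurface is, up to Lie equivalence, the only Dupin hypersurface carrying no wave.
Closed fronts are shown to exist exactly for odd~$n$,
and those with constant multiplicities of principal curvatures exactly for $n=3,5,7,9,13$.
Finally, the conjecture of Courant and Hilbert on spherical waves is settled.
Its assertion on the number of variables is true,
whereas its assertion on equivalence to the wave equation holds for two variables and fails for four.
\par\vspace{4mm}}

\section{Introduction}

Relatively undistorted waves were singled out by Courant and Hilbert \cite[Chapter~VI, \S18]{CH}
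as the solutions of hyperbolic equations that transmit signals with perfect fidelity.
They are families of solutions $u=Af(\theta)$, where the amplitude~$A$ and the phase~$\theta$ are fixed and the wave form~$f$ is arbitrary.
The problem of finding all such families for the wave equation, attributed in~\cite{PS} to Schmidt,
was solved by Friedlander~\cite{Fr47} for three space variables and time-independent amplitudes.
The fronts turned out to be Dupin cyclides and their degenerations.
Friedlander's formulas were rederived and corrected in~\cite{PS} by $R$-separation of variables,
see also~\cite{SS}, and their relation to Lie sphere geometry was discussed in~\cite{KK}.
Further particular families are known, both for three~\cite{Ki} and for more~\cite{KP} space variables.
We are not aware of any classification beyond three space variables.
One obstacle is that the higher-dimensional analogues of the cyclides, the Dupin hypersurfaces,
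need not admit principal coordinates and have not been classified~\cite{Ce,CR15}.

A second problem concerns equations with variable coefficients.
Courant and Hilbert conjectured that relatively undistorted spherical waves issuing from arbitrary time-like lines
exist only for two or four independent variables,
and then only for equations equivalent to the wave equation \cite[Chapter~VI, \S18]{CH}.
The restriction on the dimension is well known for radially symmetric solutions of the ordinary wave equation, see, e.g.,~\cite{Mo}.
We know of no proof for general equations and general amplitudes.

Both problems fit into the framework of singular reduction modules of Boyko, Kunzinger and Popovych~\cite{BKP},
although neither is considered there.
We take the notion of an ultra-singular module from that paper, and two of its ideas have counterparts here.
The first is to begin with the modules of vector fields that lower the order of the equation.
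For wave equations such modules are attached to solutions of the eikonal equation,
and undistorted waves correspond to ultra-singular ones, for which the reduced equation is an identity.
The second is to make an invariant of the module a parameter by a hodograph transformation.
The determining system for modules then becomes a system for the single members of a one-parameter family.
In~\cite{BKP} this leads to no-go results.
Here the lowering of the order gives the amplitude explicitly along rays,
and ultra-singularity leaves one equation that is rational on each ray and can be split at its poles.

In the present paper we carry out this splitting in all dimensions.
The reduction to a single front is made in Section~\ref{SecModules}.
The main result of Section~\ref{SecSplitting} is Theorem~\ref{ThMain},
which characterizes fronts and amplitudes of undistorted waves.
The resulting equations are integrated in Section~\ref{SecHolonomic} for Dupin hypersurfaces with principal coordinates.
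Section~\ref{SecFour} completes the classification for four space variables,
where the literal analogue of Friedlander's theorem has exactly one exception.
Closed fronts are studied in Section~\ref{SecClosed}.
The final Section~\ref{SecSpherical} is devoted to the Courant--Hilbert conjecture.
We prove its first assertion, even for a single time-like line.
For four variables we show that the existence of spherical waves is equivalent to Huygens' principle,
so that G\"unther's example~\cite{Gu} refutes the second assertion.

Complex phases are not treated.
For more than four space variables Theorem~\ref{ThMain} is a necessary and sufficient condition,
but we do not list the Dupin hypersurfaces without principal coordinates that satisfy it.

\section{Undistorted waves as ultra-singular modules}\label{SecModules}

Until Section~\ref{SecSpherical} we consider the equation $\Box u:=u_{tt}-\Delta u=0$ with $x\in\R^n$, $n\geqslant2$.
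Functions are real and smooth.
Hypersurfaces are connected, embedded and oriented by a unit normal~$\nu$.
All summations are written explicitly.

\begin{definition}
Let $d\theta\ne0$ and let $A\ne0$ on a dense set.
The pair $(\theta,A)$ is called a \emph{(relatively) undistorted wave} if $\Box(Af(\theta))=0$ for every function~$f$.
\end{definition}

In terms of the Minkowski product we have
\begin{equation}\label{EqAnsatz}
\Box(Af(\theta))=A\langle d\theta,d\theta\rangle f''+\big(2\langle d\theta,dA\rangle+A\Box\theta\big)f'+(\Box A)f.
\end{equation}
Where $A\theta_t\ne0$, the ansatz $u=Af(\theta)$ is associated with the involutive module
\[
Q=\big\langle\theta_t\p_{x_i}-\theta_{x_i}\p_t+A^{-1}(\theta_tA_{x_i}-\theta_{x_i}A_t)u\p_u,\ i=1,\dots,n\big\rangle .
\]
In the terminology of \cite[Sections~3 and~10]{BKP},
the module~$Q$ is singular, of co-order at most one, if the coefficient of~$f''$ in~\eqref{EqAnsatz} vanishes.
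It is ultra-singular if all three coefficients vanish, i.e., if $(\theta,A)$ is an undistorted wave.
For such a wave the eikonal equation implies $\theta_t\ne0$, and we can locally perform the hodograph transformation
\[
\theta(T(x,c),x)=c,\qquad B(x,c)=|T_c(x,c)|\,A(T(x,c),x).
\]

\begin{lemma}\label{LemHodograph}
The pair $(\theta,A)$ is an undistorted wave if and only if, for each value of the parameter~$c$,
\begin{equation}\label{EqStationary}
|\nabla T|=1,\qquad 2\nabla T\cdot\nabla B+B\Delta T=0,\qquad \Delta B=0.
\end{equation}
\end{lemma}

\begin{proof}
We have $Af(\theta)=\int f(c)B(x,c)\,\delta(t-T(x,c))\,dc$.
This is a solution for every~$f$ if and only if $B\delta(t-T)$ is a distributional solution for every~$c$.
In the expression
\[
\Box(B\delta(t-T))=B(1-|\nabla T|^2)\delta''+(2\nabla T\cdot\nabla B+B\Delta T)\delta'-(\Delta B)\delta
\]
the coefficients do not depend on~$t$ and hence must vanish separately.
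The factor~$B$ can be dropped from the first one since $B\ne0$ on a dense set of points~$(x,c)$.
\end{proof}

Thus undistorted waves are the one-parameter families of solutions of~\eqref{EqStationary} with $T_c\ne0$.
Each single solution with $B\not\equiv0$ also gives the wave $Bf(t-T)$.
Up to a constant summand, $T$ is locally the signed distance~$s$ from a hypersurface~$M$,
so that $x=y+s\nu(y)$ with $y\in M$.
Let $S=-d\nu$ be the shape operator of~$M$ and $J=\det(1-sS)$.
Then $\Delta T=\p_s\log J$.
The second equation in~\eqref{EqStationary} is a first-order ordinary differential equation along rays,
with the general solution $B=a(y)J^{-1/2}$.

\begin{definition}
By $\mathcal A(M)$ we denote the space of functions~$a$ on~$M$ for which $aJ^{-1/2}$ is harmonic near~$M$.
The hypersurface~$M$ is called an \emph{undistorted front} if $\mathcal A(M)\ne\{0\}$.
\end{definition}

\begin{lemma}\label{LemAnalytic}
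If $a\in\mathcal A(M)\setminus\{0\}$, then $M$ and~$a$ are real analytic, and $a\ne0$ on a dense subset of~$M$.
\end{lemma}

\begin{proof}
By~\eqref{EqStationary}, both $B$ and~$BT$ are harmonic and hence analytic.
At each point the Taylor series of~$B$ divides that of~$BT$.
The ring of formal power series is faithfully flat over the ring of convergent ones \cite[Chapter~III]{Ma},
and so the quotient converges.
It coincides with~$T$ on the dense set where $B\ne0$, and hence everywhere near the point.
Thus $M=\{T=0\}$ and $a=B|_M$ are analytic.
\end{proof}

\section{Splitting of the determining equation}\label{SecSplitting}

It remains to solve the equation $\Phi=0$, where $\Phi:=J^{1/2}\Delta(aJ^{-1/2})$.
Set $G=(1-sS)^{-1}$, $\phi=\frac12\log J$ and $\mu=1/s$.
In the coordinates $(y,s)$ the Euclidean metric is $ds^2+|(1-sS)dy|^2$.
Therefore,
\begin{equation}\label{EqPhi}
\Phi=\dv(G^2\nabla a)-a\big(\dv(G^2\nabla\phi)+|G\nabla\phi|^2+\phi_{ss}+\phi_s^2\big),
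\end{equation}
where, from now on, $\nabla$ and $\dv$ refer to~$M$.

At a fixed point of~$M$ we take an orthonormal eigenbasis of~$S$ with eigenvalues~$\lambda_\alpha$.
The indices $\alpha$, $\beta$ and~$\epsilon$ run from~1 to $n-1$,
and $a_\alpha$ and $a_{\alpha\alpha}$ are covariant derivatives.
The tensor $C=\nabla S$ is totally symmetric by the Codazzi equation.
We put
\[
\gamma_\alpha=\frac s{1-s\lambda_\alpha}=\frac1{\mu-\lambda_\alpha},\qquad
\tau_\alpha=\sum_\beta\gamma_\beta C_{\alpha\beta\beta},\qquad
D_{\alpha\beta}=\nabla_\alpha\nabla_\alpha S_{\beta\beta}.
\]
The following primitive of~$\Phi$ is modeled on the first correction term in the stationary phase formula \cite[Theorem~7.7.5]{Ho}.
We verify it directly.

\begin{lemma}\label{LemPrimitive}
For any hypersurface~$M$ and any function~$a$ we have $\Phi=\p_s\Psi$, where
\begin{align*}
\Psi={}&\sum_\alpha\gamma_\alpha(a_{\alpha\alpha}+\tau_\alpha a_\alpha)
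+\frac a4\sum_\alpha\gamma_\alpha\tau_\alpha^2
+\frac a6\sum_{\alpha,\beta,\epsilon}\gamma_\alpha\gamma_\beta\gamma_\epsilon C_{\alpha\beta\epsilon}^2\\
&+\frac a4\sum_{\alpha,\beta}\gamma_\alpha\gamma_\beta D_{\alpha\beta}
+\frac a4\sum_\alpha\lambda_\alpha(2\lambda_\alpha-\tr S)\gamma_\alpha .
\end{align*}
\end{lemma}

\begin{proof}
Let the prime denote~$\p_s$.
The operator $sG=(\mu-S)^{-1}$ has the eigenvalues~$\gamma_\alpha$, and $(sG)'=G^2$.
The entries of $\nabla_\alpha(sG)$ are $\gamma_\beta\gamma_\epsilon C_{\alpha\beta\epsilon}$.
Hence
\[
\nabla_\alpha\phi=-\tfrac12\tau_\alpha,\quad
(\dv G^2)_\alpha=(\gamma_\alpha\tau_\alpha)',\quad
\nabla_\alpha\tau_\alpha=\sum_\beta\gamma_\beta D_{\alpha\beta}+\sum_{\beta,\epsilon}\gamma_\beta\gamma_\epsilon C_{\alpha\beta\epsilon}^2 .
\]
It follows that $\dv(G^2\nabla a)$ is the $s$-derivative of the first sum in~$\Psi$, and
\[
-\dv(G^2\nabla\phi)-|G\nabla\phi|^2
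=\Big(\tfrac14\sum\gamma_\alpha\tau_\alpha^2+\tfrac16\sum\gamma_\alpha\gamma_\beta\gamma_\epsilon C_{\alpha\beta\epsilon}^2\Big)'
+\tfrac12\sum\gamma_\alpha'\gamma_\beta D_{\alpha\beta}.
\]
The Codazzi, Ricci and Gauss equations give
$D_{\alpha\beta}-D_{\beta\alpha}=\lambda_\alpha\lambda_\beta(\lambda_\beta-\lambda_\alpha)$.
For $G_\alpha=(1-s\lambda_\alpha)^{-1}$ we have
\[
\gamma_\alpha'\gamma_\beta-\gamma_\alpha\gamma_\beta'=sG_\alpha G_\beta(G_\alpha-G_\beta),\qquad
s(\lambda_\alpha-\lambda_\beta)G_\alpha G_\beta=G_\alpha-G_\beta .
\]
Separating the symmetric and skew-symmetric parts of $\gamma_\alpha'\gamma_\beta$, we obtain
\[
\tfrac12\sum\gamma_\alpha'\gamma_\beta D_{\alpha\beta}
=\Big(\tfrac14\sum\gamma_\alpha\gamma_\beta D_{\alpha\beta}\Big)'
-\tfrac18\sum\lambda_\alpha\lambda_\beta(G_\alpha-G_\beta)^2 .
\]
The last term and $-\phi_s^2=-\frac14\sum\lambda_\alpha\lambda_\beta G_\alpha G_\beta$
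add up to $-\frac14\tr S\sum\lambda_\alpha\gamma_\alpha'$.
Finally, $-\phi_{ss}=\frac12\sum\lambda_\alpha^2\gamma_\alpha'$.
\end{proof}

We recall some standard facts \cite[Chapter~2]{CR15}.
Let $M'$ be the open dense subset of~$M$ on which the multiplicities of principal curvatures are locally constant.
On~$M'$ we denote the distinct principal curvatures by $k_1,\dots,k_g$,
their multiplicities by~$m_i$ and the principal distributions by~$E_i$.
These distributions are integrable.
We write $\nabla^i$ for the $E_i$-component of the gradient,
and $\dv_i$ and~$\Delta_i$ for the divergence and the Laplacian on the leaves of~$E_i$.
The hypersurface~$M$ is \emph{Dupin} if $\nabla^ik_i=0$ on~$M'$ for all~$i$,
and \emph{proper Dupin} if in addition $M'=M$.
On a Dupin hypersurface the leaves of~$E_i$ are totally umbilical in~$M$ with the mean curvature vector
\begin{equation}\label{EqH}
H_i=\sum_{j\ne i}\frac{\nabla^jk_i}{k_i-k_j}.
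\end{equation}
They are open parts of $m_i$-dimensional spheres or planes of~$\R^n$,
whose curvature (inverse radius) is $\kappa_i=(k_i^2+|H_i|^2)^{1/2}$.
We define
\[
w_i=\prod_{j\ne i}|k_j-k_i|^{m_j/2},\qquad Y_i=\Delta_i-\tfrac14m_i(m_i-2)\kappa_i^2 .
\]
The operator~$Y_i$ is the conformal Laplacian of the leaves.
If the metric of a leaf is $h^2|dz|^2$, $z\in\R^{m_i}$, then
\begin{equation}\label{EqConformal}
Y_i=h^{-m_i/2-1}\circ\Delta_z\circ h^{m_i/2-1}.
\end{equation}
This holds for all conformal coordinates if $m_i\geqslant2$, and for M\"obius (stereographic) coordinates if $m_i=1$.
For an arbitrary coordinate on a one-dimensional leaf, $\Delta_z$ should be replaced by $\p_z^2+q$, where
\begin{equation}\label{EqQ}
4q=2(\log h)_{zz}-((\log h)_z)^2+\kappa_i^2h^2 .
\end{equation}

\begin{lemma}\label{LemSplitting}
If $M$ is a Dupin hypersurface, then for any function~$a$ we have on~$M'$
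\[
\Phi=\sum_{i=1}^g\frac{w_i\,Y_i(a/w_i)}{(1-sk_i)^2}.
\]
\end{lemma}

\begin{proof}
Since $\nabla^ik_i=0$, formula~\eqref{EqPhi} takes the form
\begin{equation}\label{EqPhiDupin}
\frac\Phi{\mu^2}=\sum_l\frac{\dv\nabla^la-a(\dv\nabla^l\phi+|\nabla^l\phi|^2)}{(\mu-k_l)^2}-a\frac{\phi_{ss}+\phi_s^2}{\mu^2},
\end{equation}
where
\[
\nabla^l\phi=-\frac12\sum_{j\ne l}\frac{m_j\nabla^lk_j}{\mu-k_j},\qquad
\frac{\phi_{ss}+\phi_s^2}{\mu^2}=\frac14\bigg(\sum_j\frac{m_jk_j}{\mu-k_j}\bigg)^2-\frac12\sum_j\frac{m_jk_j^2}{(\mu-k_j)^2}.
\]
Thus $\Phi/\mu^2$ is a rational function of~$\mu$ with at most double poles at the points~$k_i$.
By Lemma~\ref{LemPrimitive} it equals $-\p_\mu\Psi$, where $\Psi$ is rational in~$\mu$ and vanishes at infinity.
Hence it has neither residues nor a polynomial part,
and we only need the coefficient of $(\mu-k_i)^{-2}$ in~\eqref{EqPhiDupin}.

For a section~$X$ of~$E_i$, formula~\eqref{EqH} implies
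\[
\dv X=\dv_iX-\sum_{j\ne i}m_jH_j\cdot X=\dv_iX-2X(\log w_i).
\]
This involves only derivatives along the leaf, on which $k_i$ is constant.
In the numerator of the summand with $l=i$ we may therefore set $\mu=k_i$ before differentiating.
Then $\nabla^i\phi=\nabla^i\log w_i$, and the contribution of this summand is
\[
\Delta_ia-2\nabla^i\log w_i\cdot\nabla^ia-a\big(\Delta_i\log w_i-|\nabla^i\log w_i|^2\big)=w_i\Delta_i(a/w_i).
\]
A summand with $l\ne i$ contributes $-a\big(\frac14m_i^2-\frac12m_i\big)|\nabla^lk_i|^2/(k_i-k_l)^2$.
By~\eqref{EqH}, these contributions add up to $-\frac14m_i(m_i-2)|H_i|^2a$.
The last term of~\eqref{EqPhiDupin} contributes $-\frac14m_i(m_i-2)k_i^2a$.
The total is $w_iY_i(a/w_i)$.
\end{proof}

\begin{theorem}\label{ThMain}
Let $a\not\equiv0$ be a function on a hypersurface $M\subset\R^n$.
Then $a\in\mathcal A(M)$ if and only if $M$ is a Dupin hypersurface and
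\begin{equation}\label{EqMain}
Y_i(a/w_i)=0\quad\mbox{on }M',\qquad i=1,\dots,g.
\end{equation}
\end{theorem}

\begin{proof}
Let $a\in\mathcal A(M)$.
Then $\p_s\Psi=0$ and $\Psi|_{s=0}=0$, so the rational function~$\Psi$ of~$\mu$ vanishes identically.
At a point of~$M'$ its coefficient of $(\mu-k_i)^{-3}$ is
\[
\frac a4\sum_\alpha\Big(\sum_\beta C_{\alpha\beta\beta}\Big)^2+\frac a6\sum_{\alpha,\beta,\epsilon}C_{\alpha\beta\epsilon}^2,
\]
where all indices refer to basis vectors in~$E_i$.
Hence $C$ vanishes on~$E_i$ wherever $a\ne0$.
For a unit vector $e\in E_i$ we have $C(e,e,e)=e(k_i)$.
By Lemma~\ref{LemAnalytic} and continuity, $M$ is Dupin.
Lemma~\ref{LemSplitting} then gives~\eqref{EqMain} since the functions $(1-sk_i)^{-2}$ of~$s$ are linearly independent.

Conversely, under the stated conditions Lemma~\ref{LemSplitting} gives $\Phi=0$ over~$M'$ and, by continuity, over~$M$.
\end{proof}

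\begin{corollary}\label{CorIso}
Let $M$ be a stereographic image of an open part~$M^0$ of an isoparametric hypersurface in the sphere~$S^n$,
and let the metric of~$M$ be $e^{2\sigma}$ times that of~$M^0$.
Then $a\in\mathcal A(M)$ if and only if the function $a^0=e^{(n-3)\sigma/2}a$
is annihilated by the conformal Laplacians~$Y^0_i$ of all curvature leaves of~$M^0$.
\end{corollary}

\begin{proof}
The hypersurface~$M$ is proper Dupin.
Stereographic projection multiplies differences of principal curvatures by~$\pm e^{-\sigma}$,
so $w_i$ is a constant multiple of $e^{-(n-1-m_i)\sigma/2}$.
The projection restricts to M\"obius maps of the leaves.
Hence $Y_i=e^{-(m_i/2+1)\sigma}\circ Y^0_i\circ e^{(m_i/2-1)\sigma}$ by~\eqref{EqConformal},
and \eqref{EqMain} becomes $Y_i^0a^0=0$.
\end{proof}

\begin{remark}\label{RemLie}
The property of being locally an undistorted front is invariant under Lie sphere transformations.
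Indeed, identify a point $(t,x)$ with the oriented sphere of center~$x$ and radius~$t$.
The null hypersurface $t=T(x)$, continued along its rays, then consists of the spheres in oriented contact with~$M$,
and Lie sphere transformations become conformal transformations of Minkowski space.
By conformal covariance of the wave equation,
they map solutions of the form $B\delta(t-T)$ to solutions of the same form.
The choice of a regular segment on the rays does not matter since $\Phi$ is rational in~$s$.
\end{remark}

\section{Fronts with principal coordinates}\label{SecHolonomic}

A proper Dupin hypersurface is called \emph{holonomic} if all the distributions $E_i+E_j$ are integrable.
Equivalently, it has local coordinates $z=(z_1,\dots,z_g)$, $z_i\in\R^{m_i}$,
in which $E_i$ is tangent to the $z_i$-subspaces.
This is always the case if $g\leqslant2$.
For $n=3$ the next theorem recovers Friedlander's waves, cf.~\cite{Fr47,PS}.

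In this section and in Section~\ref{SecClosed} we use the space $\R\times\R^n\times\R$
with the Lorentzian quadratic form $(v_-,v,v_+)\mapsto|v|^2-2v_-v_+$.
For $y\in M$ and a vector~$X$ at~$y$ we put $\hat y=(1,y,|y|^2/2)$ and $\hat X=(0,X,X\cdot y)$.
Then $d\hat y(X)=\hat X$, $\langle\hat y,\hat y\rangle=\langle\hat y,\hat X\rangle=0$ and $\langle\hat X,\hat X\rangle=|X|^2$.

\begin{theorem}\label{ThHolonomic}
Every point of a holonomic proper Dupin hypersurface has a neighborhood~$O$ with principal coordinates
in which the metric is $\sum_ih_i^2|dz_i|^2$ and the following holds.
There exists a function $h>0$ such that $h/h_i$ does not depend on~$z_i$ for each~$i$, and
\[
\mathcal A(O)=\Big\{\,Ph\prod_jh_j^{-m_j/2}\ \Big|\ \Delta_{z_1}P=\dots=\Delta_{z_g}P=0\,\Big\}.
\]
In particular, $O$ is an undistorted front.
If all principal curvatures are simple, then $\dim\mathcal A(O)=2^{n-1}$.
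\end{theorem}

\begin{proof}
We work in a coordinate box and write $\p_i$ for the derivative with respect to any component of~$z_i$.
For $i\ne j$ and coordinate fields $X$ and~$X'$ in~$E_j$, umbilicity gives
$\p_i(X\cdot X')=-2(H_j\cdot\p_i)(X\cdot X')$.
We choose each $z_j$ to be a M\"obius coordinate on the leaf of~$E_j$ through the given point.
Then the metric has the stated form, and \eqref{EqH} yields
\begin{equation}\label{EqCodazzi}
\p_ik_j=(k_i-k_j)\,\p_i\log h_j,\qquad i\ne j.
\end{equation}
Applying $\p_j$ and using $\p_jk_j=0$, we get
$\p_i\p_j\log h_j=(\p_j\log h_i)(\p_i\log h_j)$.
The right hand side is symmetric in $i$ and~$j$.
Hence the form $\sum_id_{z_i}\log h_i$ is closed, and we define $h$ by equating this form to $d\log h$.
It also follows from~\eqref{EqCodazzi} that $w_i\prod_{j\ne i}h_j^{m_j/2}$ does not depend on~$z_i$.

Next we check that \eqref{EqConformal} holds on all leaves of~$E_i$.
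Only the case $m_i=1$ needs an argument.
Let $\eta=\hat y/h_i$ and let the prime denote~$\p_i$.
Then $\langle\eta,\eta\rangle=0$ and $\langle\eta',\eta'\rangle=1$,
and differentiating twice shows that the function~\eqref{EqQ} is $4q=\langle\eta'',\eta''\rangle$.
For $j\ne i$ we have
\[
\langle\p_j\eta,\eta\rangle=0,\qquad
\langle\p_j\eta,\eta'\rangle=0,\qquad
\langle\p_j\eta,\eta''\rangle=-\langle\p_j\eta',\eta'\rangle=0.
\]
Since the leaf is part of a circle or a line, the span of $\eta$, $\eta'$ and~$\eta''$ is constant along it.
The vector $\p_j\eta$ is orthogonal to this span along the leaf, and hence so is $\p_j\eta''$.
Thus $\p_jq=0$.
As $q=0$ on the initial leaf, $q$ vanishes everywhere.

The $i$th equation in~\eqref{EqMain} now reads $\Delta_{z_i}\big(ah_i^{-1}\prod_jh_j^{m_j/2}\big)=0$,
and in it $h_i^{-1}$ can be replaced by~$h^{-1}$.
If all $m_i=1$, the solutions~$P$ are the functions affine in each variable.
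\end{proof}

\section{Four space variables}\label{SecFour}

The group $\mathrm{SO}(3)$ acts by conjugation on the unit sphere~$S^4$ of traceless symmetric $3\times3$ matrices.
The orbit of a diagonal matrix~$Z$ with distinct eigenvalues is \emph{Cartan's isoparametric hypersurface}.
All such orbits are parallel and hence Lie equivalent.
We use Pinkall's classification~\cite{Pi}, see also \cite[Chapter~5]{Ce}.
It states that a proper Dupin hypersurface in~$\R^4$ with three distinct principal curvatures is locally Lie equivalent
either to Cartan's hypersurface
or to a cylinder, a hypersurface of revolution or a tube constructed from a Dupin surface in~$\R^3$.

\begin{theorem}\label{ThFour}
For a hypersurface $M\subset\R^4$ with constant multiplicities of principal curvatures,
the following statements are equivalent:

1) Every point of~$M$ has a neighborhood that is an undistorted front.

2) $M$ is a holonomic Dupin hypersurface.

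3) $M$ is Dupin, and no open part of it is Lie equivalent to an open part of Cartan's hypersurface.
\end{theorem}

\begin{proof}
Theorem~\ref{ThHolonomic} shows that 2) implies~1).

Assume~3).
If $g\leqslant2$, then $M$ is holonomic.
If $g=3$, then $M$ is locally given by one of the three constructions in Pinkall's classification.
In each of them the curvature lines of the surface and the added lines or circles form a principal coordinate net.
Lie sphere transformations preserve principal distributions, and so 2) follows.

Assume~1).
Then $M$ is Dupin by Theorem~\ref{ThMain}.
In view of Lemma~\ref{LemAnalytic}, Remark~\ref{RemLie} and Corollary~\ref{CorIso},
it suffices to show that the system $Y_i^0a^0=0$ has no nonzero local solutions on Cartan's hypersurface.
We pull $a^0$ back to $\mathrm{SO}(3)$ by the map $R\mapsto RZR^{-1}$.
Let $X_1$, $X_2$ and~$X_3$ be the left-invariant vector fields generating the rotations about the coordinate axes with period~$2\pi$.
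Their integral curves are mapped onto the curvature circles, which are traversed uniformly with period~$\pi$.
Hence $Y_i^0=\frac14\kappa_i^2(X_i^2+1)$, and the system is
\[
X_1^2a^0=X_2^2a^0=X_3^2a^0=-a^0 .
\]
Consider the $\mathfrak{so}(3)$-module generated by~$a^0$.
Modulo monomials of lower degree, a monomial in the~$X_i$ with a repeated factor can be reordered so that it ends with a square.
By induction on the degree, the module is spanned by the eight functions
$X_1^{e_1}X_2^{e_2}X_3^{e_3}a^0$ with $e_i\in\{0,1\}$.
The Casimir operator $X_1^2+X_2^2+X_3^2$ acts on it as multiplication by~$-3$.
In a finite-dimensional module its eigenvalues are $-j(j+1)$ with $2j\in\mathbb Z$,
and $j(j+1)=3$ would mean $(2j+1)^2=13$.
Therefore, $a^0=0$.
\end{proof}

Together with Lemma~\ref{LemHodograph} and Theorem~\ref{ThHolonomic},
this describes all undistorted waves in four space variables near generic points.

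\section{Closed fronts}\label{SecClosed}

A signal emitted by a bounded body in all directions has a closed front, i.e., a compact one without boundary.
On such a front the equations~\eqref{EqMain} hold on entire spheres, which is very restrictive.
We do not assume that the multiplicities are constant.

\begin{theorem}\label{ThClosed}
Let $a\not\equiv0$ be a function on a closed hypersurface $M\subset\R^n$.
Then $a\in\mathcal A(M)$ if and only if $M$ is Dupin and, on~$M'$,
\begin{equation}\label{EqClosed}
m_1=\dots=m_g=2,\qquad \nabla a=a(H_1+\dots+H_g).
\end{equation}
In this case the space $\mathcal A(M)$ is one-dimensional.
\end{theorem}

\begin{proof}
If all $m_i=2$, then $Y_i=\Delta_i$, and $\nabla^i\log w_i$ is the $E_i$-component of $H_1+\dots+H_g$ by~\eqref{EqH}.
The second condition in~\eqref{EqClosed} then means that each $a/w_i$ is constant along the leaves of~$E_i$.
Thus sufficiency follows from Theorem~\ref{ThMain}.

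Let $a\in\mathcal A(M)$.
Then $M$ is Dupin, and $M$ and~$a$ are analytic.
Take a point of~$M'$ where $a\ne0$ and a small piece~$N$ of the leaf of~$E_i$ through it.
By analytic continuation, the entire sphere or plane $\bar N\supset N$ lies in the closed analytic submanifold~$M$.
As $M$ is compact, $\bar N$ is a sphere.
Extend the constant $k_i|_N$ to~$\bar N$,
and let $W$ be the determinant of the compression of $S-k_i$ to the orthogonal complement of $T\bar N$ in~$TM$.
The function~$W$ is analytic on~$\bar N$, and $|W|=w_i^2$ on~$N$.

We claim that $W$ has no zeros.
Near~$N$ consider the curvature sphere map $K=\hat\nu+k_i\hat y$.
Its differential is
\[
dK(X)=X(k_i)\,\hat y+\big((k_i-S)X\big)\hat{\ }.
\]
Hence $K$ is constant along the leaves of~$E_i$,
and its image is locally a space-like submanifold of dimension $n-1-m_i$.
For each $y\in N$ the vector~$\hat y$ is normal to this submanifold at the single point~$K(N)$.
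On~$E_i^\perp$ the first fundamental form is $|(S-k_i)X|^2$,
and the second fundamental form in the direction~$\hat y$ is $-\langle dK(X),\hat X\rangle=(S-k_i)X\cdot X$.
The corresponding shape operator is therefore conjugate to the inverse of $(S-k_i)|_{E_i^\perp}$.
It depends linearly on~$\hat y$, and so its determinant is a polynomial~$p(y)$.
The identity $pW=1$ extends from~$N$ to~$\bar N$ by analyticity, which proves the claim.

The function $b=a|W|^{-1/2}$ is thus analytic and not identically zero on the round sphere~$\bar N$.
By~\eqref{EqMain} and analytic continuation, it satisfies there the equation
\begin{equation}\label{EqSphere}
\Delta b=\tfrac14m(m-2)\kappa^2b
\end{equation}
with $m=m_i$ and $\kappa=\kappa_i$.
The eigenvalues of the Laplacian on~$\bar N$ are $-j(j+m-1)\kappa^2$, $j=0,1,\dots$.
The factor in~\eqref{EqSphere} is positive for $m\geqslant3$ and equals $-\kappa^2/4$ for $m=1$.
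Hence $m=2$ and $b$ is constant.
The points where $a\ne0$ are dense, and so \eqref{EqClosed} holds on~$M'$.

By~\eqref{EqClosed}, two nonzero elements of $\mathcal A(M)$ are proportional on an open set.
Being analytic, they are proportional on~$M$.
\end{proof}

\begin{corollary}\label{CorClosed}
Let $n\geqslant2$.

1) Closed undistorted fronts in~$\R^n$ exist if and only if $n$ is odd.

2) A closed undistorted front is simply connected, its odd homology vanishes,
and its Betti numbers $b_0,b_2,\dots,b_{n-1}$ are positive.
In particular, the only convex closed undistorted fronts are the round spheres in~$\R^3$.

3) Closed undistorted fronts with constant multiplicities exist if and only if $n\in\{3,5,7,9,13\}$.
Examples are the stereographic images of the regular adjoint orbits in the unit spheres of the Lie algebras of
$\mathrm U(2)$, $\mathrm{SU}(2)\times\mathrm{SU}(2)$, $\mathrm{SU}(3)$, $\mathrm{Sp}(2)$ and~$\mathrm G_2$.
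For $n\leqslant7$ there are no others up to Lie equivalence.
\end{corollary}

\begin{proof}
1) Theorem~\ref{ThClosed} gives $n=2g+1$.
Conversely, a round sphere in~$\R^3$ is an undistorted front.
Given a closed undistorted front in~$\R^n$, we translate it into the half-space $x_n>0$ and set
\[
\tilde T(x',z)=T(x',|z|),\qquad \tilde B(x',z)=B(x',|z|)/|z|,\qquad x'\in\R^{n-1},\ z\in\R^3.
\]
System~\eqref{EqStationary} is equivalent to $|\nabla T|=1$, $\Delta B=\Delta(BT)=0$,
and the map $F\mapsto F(x',|z|)/|z|$ preserves harmonicity.
Hence $\{\tilde T=0\}$ is a closed undistorted front in~$\R^{n+2}$.

2) By continuity, the principal curvatures have even multiplicities at all points of~$M$.
The squared distance from $y+s\nu(y)$ has a critical point at~$y$,
whose index is the number of~$\alpha$ with $s\lambda_\alpha>1$.
Thus all Morse distance functions on~$M$ have only even indices.
It follows that $M$ has the homotopy type of a complex with only even-dimensional cells,
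and $b_{2j}$ is the number of critical points of index~$2j$ of any such function.
By compactness, for a suitable orientation there is a point $y\in M'$ where all $k_i>0$.
On its normal line every even index from~0 to $n-1$ occurs at a nondegenerate critical point.
This point persists when the center is moved to a generic position, so $b_{2j}\geqslant1$.
A convex closed hypersurface is homeomorphic to a sphere.
It must therefore have $n=3$ and $g=1$, i.e., be totally umbilical.

3) By Thorbergsson's theorem~\cite{Th}, a closed proper Dupin hypersurface has $g\in\{1,2,3,4,6\}$,
which restricts $n=2g+1$ as stated.
The listed orbits are isoparametric with these values of~$g$ and all multiplicities equal to two \cite[Chapter~3]{CR15}.
Corollary~\ref{CorIso} applies to them with $a^0=1$.
A closed proper Dupin hypersurface with $g=2$ or $g=3$ is Lie equivalent to an isoparametric one,
by \cite{CR78} and \cite{Mi}, respectively.
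By Cartan's classification, isoparametric hypersurfaces with $g\leqslant3$ are determined by their multiplicities
up to congruence and parallel displacement \cite[Chapter~3]{CR15}.
\end{proof}

We do not know whether the two orbits with $n=9$ and $n=13$ are unique in the same sense.

\section{Spherical waves for equations with variable coefficients}\label{SecSpherical}

Now let $n\geqslant1$ and consider the general linear hyperbolic equation
\[
Lu:=\Box_{\mathrm g}u+Xu+Vu=0,
\]
where $\mathrm g$ is a Lorentzian metric of signature $(+,-,\dots,-)$ in $n+1$ variables,
$X$ is a vector field and $V$ is a function.
Two equations are \emph{equivalent} if they are related by a change of variables
and by multiplying the equation and the unknown function by nonvanishing functions.
We work in a causal domain~$\Omega$ in the sense of~\cite{Fr75}.

Let $\Lambda$ be a future-directed time-like line $c\mapsto\xi(c)$ in~$\Omega$,
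where the proper time~$c$ runs through an open interval.
The future null cones of the points~$\xi(c)$, with vertices removed, foliate an open set~$\Omega_\Lambda$.
Let $\theta$ be the function on~$\Omega_\Lambda$ that equals~$c$ on the cone of~$\xi(c)$.

\begin{definition}
The equation $Lu=0$ admits \emph{spherical waves issuing from~$\Lambda$}
if there is a nonvanishing function~$A$ on~$\Omega_\Lambda$ such that $L(Af(\theta))=0$ for every function~$f$.
\end{definition}

For $n=3$ the retarded fundamental solution of~$L$ has the form \cite[Chapter~4]{Fr75}
\[
\mathcal E(x,\xi)=U(x,\xi)\,\delta_+(\Gamma(x,\xi))+\mathcal E_{\rm tail}(x,\xi).
\]
Here $\Gamma$ is the squared geodesic distance, $U$ is smooth and nonvanishing,
and $\mathcal E_{\rm tail}$ is smooth on the solid future cone of~$\xi$ and zero outside it.
\emph{Huygens' principle} means that $\mathcal E_{\rm tail}=0$.

\begin{theorem}\label{ThCH}
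1) If the equation $Lu=0$ admits spherical waves issuing from at least one time-like line, then $n=1$ or $n=3$.

2) For $n=1$, it admits spherical waves issuing from every time-like line
if and only if it is equivalent to the wave equation.

3) For $n=3$, it admits spherical waves issuing from every time-like line
if and only if it satisfies Huygens' principle.
\end{theorem}

\begin{proof}
The phase~$\theta$ solves the eikonal equation, so the corresponding module is singular.
As in~\eqref{EqAnsatz}, it is ultra-singular if and only if
\begin{equation}\label{EqCurved}
2\langle d\theta,dA\rangle+(\Box_{\mathrm g}\theta+X\theta)A=0,\qquad LA=0.
\end{equation}

1) Let $m=n-1\geqslant1$.
Near a compact segment of~$\Lambda$ choose coordinates $(t,z)$
such that $\xi(c)=(c,0)$ and the metric equals $dt^2-|dz|^2$ at the points of~$\Lambda$.
Put $r=|z|$ and $\omega=z/r\in S^m$.
We call a function \emph{regular} if it is smooth in $(t,r,\omega)$ up to $r=0$.
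The second-order coefficients of~$L$ differ from those of $\p_t^2-\Delta_z$ by smooth functions vanishing on~$\Lambda$.
Hence for any real~$e$ and any regular~$b$ with $b^0:=b|_{r=0}$ we have
\begin{equation}\label{EqIndicial}
L(r^eb)=-r^{e-2}\big(\Delta_\omega b^0+e(e+m-1)b^0+r\cdot\mbox{regular}\big).
\end{equation}

The null geodesic from~$\xi(c)$ with initial velocity $(1,\omega_0)$ and affine parameter~$\rho$ is
$t=c+\rho+O(\rho^2)$, $z=\rho\omega_0+O(\rho^2)$.
The remainders are $\rho^2$ times smooth functions of $(c,\rho,\omega_0)$.
Therefore, the map $(c,\rho,\omega_0)\mapsto(t,r,\omega)$ is a diffeomorphism of neighborhoods of the boundaries $\rho=0$ and $r=0$.
The ratio $\rho/r$ is regular and equals~1 at $r=0$, and $\theta=t-r+r^2\cdot\mbox{regular}$.
By~\eqref{EqIndicial},
\[
\Box_{\mathrm g}\theta+X\theta=m/r+\mbox{regular}.
\]
The gradient of~$\theta$ is tangent to the null geodesics and so equals $\langle d\theta,d\rho\rangle\p_\rho$.
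The factor $\langle d\theta,d\rho\rangle$ is regular and equals~1 at $r=0$.
The first equation in~\eqref{EqCurved} thus becomes
\[
\p_\rho\log|A|=-m/(2\rho)+\mbox{regular}.
\]
Integrating from a small fixed value of~$\rho$, we get $A=r^{-m/2}b$ with $b$ regular and $b^0$ nonvanishing.
The equation $LA=0$ and \eqref{EqIndicial} now give $\Delta_\omega b^0=\frac14m(m-2)b^0$ on the unit sphere~$S^m$.
This is equation~\eqref{EqSphere}.
As before, $m=2$ and $b^0$ depends only on~$t$.

2) In characteristic coordinates $(p,q)$ we have, up to a factor,
$Lu=u_{pq}+\alpha u_p+\beta u_q+\gamma u$.
On one side of~$\Lambda$ the phase is a function of~$p$, and on the other it is a function of~$q$.
On the first side the conditions for a wave are $A_q=-\alpha A$ and $0=LA=(\gamma-\alpha_p-\alpha\beta)A$.
On the other side we similarly obtain $\gamma=\beta_q+\alpha\beta$.
Since $\Lambda$ is arbitrary, both Laplace invariants vanish throughout~$\Omega$.
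Then $\alpha=\chi_q$ and $\beta=\chi_p$ for some function~$\chi$, and $L=e^{-\chi}\circ\p_p\p_q\circ e^\chi$.
Conversely, for such an operator we can take $A=e^{-\chi}$.

3) Suppose that spherical waves exist for every line.
Given $\Lambda$ and a compactly supported~$f$, extend $u=Af(\theta)$ by zero outside~$\Omega_\Lambda$.
This function is a smooth solution off~$\Lambda$.
By the proof of~1), near~$\Lambda$ it has the form $u=b^0(t)f(t)/r+\mbox{regular}$.
Green's formula in the region $r>\varepsilon$ with $\varepsilon\to0$ gives
$Lu=4\pi\int b^0(c)f(c)\,\delta_{\xi(c)}\,dc$.
The support of~$u$ lies in the future of a compact segment of~$\Lambda$.
By uniqueness of retarded solutions \cite[Chapter~5]{Fr75},
\[
u(x)=4\pi\int\mathcal E(x,\xi(c))\,b^0(c)f(c)\,dc .
\]
Let $x_0$ lie strictly inside the future cone of a point~$\xi_0$.
Choose $\Lambda$ through~$\xi_0$ so short that a neighborhood of~$x_0$ lies strictly inside the future cones of all its points.
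Then $u(x_0)=0$ for every~$f$.
As $b^0$ does not vanish, $\mathcal E_{\rm tail}(x_0,\xi_0)=0$.

Conversely, if $\mathcal E_{\rm tail}=0$, then the classical Li\'enard--Wiechert formula
\[
\int\mathcal E(x,\xi(c))f(c)\,dc=\frac{U(x,\xi(c))}{|\p_c\Gamma(x,\xi(c))|}\bigg|_{c=\theta(x)}f(\theta(x))
\]
gives spherical waves issuing from~$\Lambda$.
\end{proof}

\begin{remark}
G\"unther~\cite{Gu} proved that Huygens' principle holds for the equation $\Box_{\mathrm g}u=0$
on four-dimensional plane-wave space-times.
These are in general not conformally flat, and then the equation is not equivalent to the ordinary wave equation.
By Theorem~\ref{ThCH}, the first assertion of the Courant--Hilbert conjecture is therefore true,
and the second is true for two variables and false for four.
The failure needs only G\"unther's example and the classical implication in part~3).
The converse implication shows that the correct condition for four variables is exactly Huygens' principle.
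\end{remark}

\end{document}
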